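\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{lemA}{Lemma A}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\def\ep{\epsilon}
\def\al{\alpha}
\def\la{\lambda}
\def\om{\omega}
\def\pa{\partial}
\def\bN{{\mathbb N}}
\def\bZ{{\mathbb Z}}
\def\bC{{\mathbb C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\hH}{\widehat{H}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

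\begin{document}
\title[Existence of conformal vectors]
{$\phi_\ep$-coordinated modules and the existence of conformal vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every rational and $C_2$-cofinite $\bZ$-graded vertex algebra of CFT type has a unique conformal vector inducing its grading. For such algebras the Virasoro axioms are therefore consequences of the other axioms. No M\"obius structure, invariant form or unitarity is assumed. Without rationality, we show that a simple $C_2$-cofinite vertex algebra of CFT type has faithful $\phi_\ep$-coordinated modules for all integers $\ep$, and has a stress-energy vector in an extension of its adjoint module. An example shows that the extension cannot be avoided.
\end{abstract}
\maketitle

\section{Introduction}

The theory of $\phi$-coordinated modules was introduced by Li \cite{L3} on the way to attaching quantum vertex algebras to quantum affine algebras. It lets a vertex algebra act with the translation $x+z$ replaced by the flow $\phi(x,z)$ of a formal vector field. Bai, Li and Pei \cite{BLP} developed the theory for the flows $\phi_\ep$ of the basis vectors $x^\ep\frac{d}{dx}$ of the Witt algebra, and tested it on the $\bZ$-graded vertex algebras which Primc \cite{Pr} had attached to Novikov algebras. They found that such a vertex algebra is M\"obius only when the Novikov algebra is commutative and associative, and that the Lie algebra governing its $\phi_\ep$-coordinated modules can depend on $\ep$.

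Thus a general $\bZ$-graded vertex algebra $V$ sees only two of the Witt vector fields, through its translation operator $D$ and its grading operator $H$. A vertex operator algebra sees all of them, since it has a vector $\om\in V_2$ with
\begin{equation}\label{e-omega}
\om_0=D,\qquad \om_1=H,
\end{equation}
whose modes represent the Virasoro algebra. It is a basic question what forces such a vector to exist. In the language of physics, one asks when a scale invariant chiral field theory has a stress-energy tensor and is conformally invariant.

In the theory of rational vertex operator algebras, from Zhu's modular invariance theorem \cite{Zhu} onward, the existence of $\om$ is an axiom. In examples it is verified by a formula, such as the Sugawara construction (see \cite{FZ}, \cite{Lia}), or by finding an identity element in the weight two algebra (see \cite{Lam}). Moriwaki \cite{Mo} studied the classification of conformal vectors when one of them is given. For nets of operator algebras, the uniqueness of diffeomorphism symmetry was studied by Carpi and Weiner \cite{CW}, and Weiner \cite{We} gave evidence that this symmetry should be automatic for completely rational M\"obius covariant nets. We know of no general existence theorem for vertex algebras.

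The main result of this paper is such a theorem (Theorem \ref{t-main}): \emph{every rational and $C_2$-cofinite $\bZ$-graded vertex algebra of CFT type contains a unique vector $\om\in V_2$ satisfying \eqref{e-omega}, and $\om$ makes it a vertex operator algebra.} Here rationality and $C_2$-cofiniteness have their usual meanings, neither of which involves a conformal vector. Consequently the results on rational $C_2$-cofinite vertex operator algebras of CFT type, for instance the modular invariance of characters, hold without the Virasoro axioms. It also follows that the coset construction applies to every rational $C_2$-cofinite graded subalgebra of a vertex operator algebra of CFT type (Corollary \ref{c-coset}).

Rationality enters only at the last step, and we obtain two results which do not need it. Let $V$ be simple, $C_2$-cofinite and of CFT type. Then $V$ has faithful $\phi_\ep$-coordinated modules for every $\ep$ (Theorem \ref{t-exist}). Furthermore, a solution of \eqref{e-omega} always exists in some admissible module containing $V$ (Theorem \ref{t-weak}). It need not exist in $V$ itself, as a modification of the triplet algebra shows (Example \ref{x-triplet}). In all three theorems $C_2$-cofiniteness can be weakened to condition \eqref{F} below. We do not know whether rationality alone implies the main theorem.

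The proof rests on the following observation. The genus one functionals on $V$ are controlled by a finitely generated module over the ring $\bC[g_2,g_3]$ of Weierstrass invariants. The graded trace on $V$ gives such a functional along the curve $(g_2,g_3)=(E_4(q)/12,-E_6(q)/216)$, and this curve is Zariski dense in the plane. Hence the trace can be deformed off the curve, in the direction which rescales the period lattice, although no stress-energy tensor is available to produce the deformation. The constant term in $q$ then gives a first order deformation $\xi$ of the vacuum functional. We show that $-\xi\circ D^2$ solves \eqref{e-omega} in the regular representation of $V$.

The closest earlier work is Han's proof \cite{Han} of the Dong--Griess conjecture \cite{DG} in the $C_2$-cofinite case: the derivations of a simple, rational, $C_2$-cofinite vertex operator algebra of CFT type are inner. Han deforms the vacuum functional along a derivation, using the same finitely generated module and the algebraic independence of $E_2,E_4,E_6$, and realizes the deformation by a weight one vector through a module construction of Li. Our argument shares this outline. However, \cite{Han} starts from a conformal vector, treats derivations which annihilate it, and uses rationality already to construct the functional. Here the symmetry $H$ is not a derivation, the conformal vector is the unknown, and the deformation is obtained without semisimplicity. The trace identity and the finiteness argument we use go back to Zhu \cite{Zhu} (see also \cite{DLM}, \cite{AK}). The regular representation is due to Li \cite{L2}, following Huang and Lepowsky \cite{HL}. Since these sources assume a conformal vector, we prove the versions that we need.

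All vector spaces are over $\bC$, and $\bN$ is the set of nonnegative integers. Our conventions for vertex algebras and formal calculus are those of \cite{LL}. In particular, a module carries no grading unless one is specified. We write $W((x_1,x_2))$ for $W[[x_1,x_2]][x_1^{-1},x_2^{-1}]$.

The plan is as follows. Section 2 recalls the definitions and constructs a regular $\phi_\ep$-coordinated module for any vertex algebra. Section 3 studies genus one functionals and proves the existence of $\phi_\ep$-coordinated modules. The conformal vector is constructed in Section 4. Section 5 contains applications and the example, and the Appendix proves the trace identity.

\section{Graded vertex algebras and regular $\phi_\ep$-coordinated modules}

\subsection{}
We first fix the terminology. For a vertex algebra $V$, define $D$ by $Da=a_{-2}\one$.

\begin{defi}
A \emph{$\bZ$-graded vertex algebra} is a vertex algebra $V=\bigoplus_{n\in\bZ}V_n$ with $\one\in V_0$ and $a_jV_n\subset V_{m+n-j-1}$ for $a\in V_m$. We write $\wt a=m$ and $Ha=ma$ for $a\in V_m$. A \emph{vertex algebra of CFT type} is a $\bZ$-graded vertex algebra with $V_n=0$ for $n<0$, $V_0=\bC\one\ne0$, and $\dim V_n<\infty$ for all $n$.
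\end{defi}

Whenever $\wt a$ appears, $a$ is understood to be homogeneous. We have
\begin{equation}\label{e-DH}
[D,Y(a,x)]=\pa_xY(a,x),\qquad [H,Y(a,x)]=(x\pa_x+\wt a)Y(a,x).
\end{equation}
For $V$ of CFT type, the \emph{vacuum functional} $\chi\in V^*$ is given by $\chi(\one)=1$ and $\chi(V_n)=0$ for $n>0$. Note that $\chi\circ D=\chi\circ H=0$.

\begin{defi}
Let $V$ be of CFT type. An \emph{admissible module} is a $V$-module $W=\bigoplus_{n\in\bZ}W_n$ such that $a_jW_n\subset W_{n+\wt a-j-1}$ and $W_n=0$ for $n$ sufficiently negative. It is \emph{irreducible} if it is nonzero and has no proper nonzero graded submodule. We call $V$ \emph{rational} if every admissible module is a direct sum of irreducible admissible modules, and \emph{$C_2$-cofinite} if $C_2(V)=\operatorname{span}\{a_{-2}b\mid a,b\in V\}$ has finite codimension.
\end{defi}

We shall use only the following consequence of $C_2$-cofiniteness:
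\begin{equation}\label{F}
\dim V/C(V)<\infty,\quad\text{where } C(V)=\operatorname{span}\{a_{-2}b,\ a_0b\mid a,b\in V\}.\tag{F}
\end{equation}
This condition also holds for quasi-lisse vertex algebras (see \cite{AK}).

Two standard facts about a module $W$ for a vertex algebra $V$ will be needed. First, the submodule generated by $w\in W$ is spanned by the vectors $a_jw$ with $a\in V$, $j\in\bZ$ (\cite[Proposition 4.5.6]{LL}). Second, if $w$ is \emph{vacuum-like}, that is, $a_jw=0$ for all $a\in V$ and $j\ge0$, then $a\mapsto a_{-1}w$ is a module homomorphism $V\to W$ (\cite[Proposition 4.7.7]{LL}).

\begin{lem}\label{l-simple}
Let $V$ be a rational vertex algebra of CFT type. Then the adjoint module is irreducible, $V$ is simple, and the vacuum-like vectors of $V$ are the multiples of $\one$.
\end{lem}

\begin{proof}
One irreducible summand of $V$ contains $V_0=\bC\one$, so it equals $V$. Let $v\ne0$ have top component $v'\in V_n$. Some linear combination of modes of degree $-n$ sends $v'$ to $\one$, and it kills the other components of $v$. Hence $V$ is simple. Finally, the components of a vacuum-like vector are vacuum-like. A vacuum-like vector of weight $n>0$ generates a graded submodule of $\bigoplus_{i\ge n}V_i$, so it is zero.
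\end{proof}

For $\ep\in\bZ$, set $\phi_\ep(x,z)=e^{zx^\ep d/dx}x\in\bC[x,x^{-1}][[z]]$. It satisfies
\[
\phi_\ep(\phi_\ep(x,z_1),z_2)=\phi_\ep(x,z_1+z_2).
\]
By \cite[Section 2]{BLP}, $\phi_1(1,z)=e^z$ and
\begin{equation}\label{e-phi}
\phi_\ep(1,z)=(1+(1-\ep)z)^{1/(1-\ep)}\quad\text{for }\ep\ne1.
\end{equation}
The next notion is taken from \cite{L3} and \cite{BLP}.

\begin{defi}\label{d-phi}
Let $U$ be a vertex algebra. A \emph{$\phi_\ep$-coordinated $U$-module} consists of a vector space $W$ and a linear map $Y_W(\cdot,x):U\to\Hom(W,W((x)))$ with $Y_W(\one,x)=1_W$, such that each pair $a,b\in U$ admits $k\in\bN$ with
\begin{gather}
(x_1-x_2)^kY_W(a,x_1)Y_W(b,x_2)\in\Hom(W,W((x_1,x_2))),\label{e-ax1}\\
\begin{split}
&\big((x_1-x_2)^kY_W(a,x_1)Y_W(b,x_2)\big)\big|_{x_1=\phi_\ep(x_2,z)}\\
&\qquad\qquad=(\phi_\ep(x_2,z)-x_2)^kY_W(Y(a,z)b,x_2).
\end{split}\label{e-ax2}
\end{gather}
\end{defi}

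For $\ep=0$ these are exactly the $U$-modules (\cite[Lemma 2.9]{LTW}).

\subsection{}
We now construct a $\phi_\ep$-coordinated module inside the full dual space of an arbitrary vertex algebra $U$. For vertex operator algebras and $\ep=0$, this is a form of Li's regular representation \cite{L2}.

Set $\cO=\bC[x,x^{-1},(x-1)^{-1}]$. For $m\in\bN$, let $\cO_m$ be the subspace of functions whose poles at $0$ and at $\infty$ have order at most $m$. Fix $\ep$ and write $\eta(z)=\phi_\ep(1,z)=1+z+\cdots$. The substitution $x=\eta(z)$ embeds $\cO$ in $\bC((z))$.

\begin{defi}\label{d-reg}
Let $\cR_\ep(U)$ be the space of $\la\in U^*$ with the following property: for each $a\in U$ there is $m\in\bN$ such that for all $v\in U$,
\[
\la(Y(a,z)v)=f_{a,v}(\eta(z))\quad\text{with }f_{a,v}\in\cO_m.
\]
For such $\la$, define $Y_\cR(a,x)\la\in x^{-m}U^*[[x]]$ by letting $(Y_\cR(a,x)\la)(v)$ be the Laurent expansion of $f_{a,v}(x)$ at $x=0$.
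\end{defi}

\begin{pro}\label{p-reg}
The pair $(\cR_\ep(U),Y_\cR)$ is a $\phi_\ep$-coordinated $U$-module.
\end{pro}

\begin{proof}
Clearly $Y_\cR(\one,x)$ is the identity. Fix $a,b\in U$ and choose $k$ with
$(z_1-z_2)^k[Y(a,z_1),Y(b,z_2)]=0$. Fix $\la\in\cR_\ep(U)$ and choose $m$ which serves for both $a$ and $b$ in Definition \ref{d-reg}. Given $v\in U$, choose $l\in\bN$ such that $z^lY(a,z)v$ and $z^lY(b,z)v$ lie in $U[[z]]$. Only $l$ depends on $v$. Set
\[
p(x_1,x_2)=(x_1-x_2)^k(x_1-1)^l(x_2-1)^l.
\]
With $x_i=\eta(z_i)$, this is a multiple of $(z_1-z_2)^kz_1^lz_2^l$ in $\bC[[z_1,z_2]]$. Hence
\begin{equation}\label{e-G}
G:=p\,\la(Y(a,z_1)Y(b,z_2)v)=p\,\la(Y(b,z_2)Y(a,z_1)v)\in\bC[[z_1,z_2]].
\end{equation}
Let $P$ be the span of the $x^i$ with $-m\le i\le m+k+l$. By the first expression, the coefficient of each power of $z_2$ in $G$ is a function of $x_1$ which lies in $\cO$ and has poles of order at most $m$ at $0$ and $m+k+l$ at $\infty$. It has no pole at $1$, so it lies in $P$. By the second expression, the coefficient of each power of $z_1$ lies in $P$ as a function of $x_2$. Since $P$ is finite-dimensional, $G\in P\otimes P$. Thus $G=G(x_1,x_2)$ is a Laurent polynomial.

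Regard the second expression in \eqref{e-G} as a series in $z_1$ with coefficients in $\cO$, and expand these coefficients at $x_2=0$. This gives
\begin{equation}\label{e-G2}
(Y_\cR(b,x_2)\la)(Y(a,z_1)v)=\frac{G(\eta(z_1),x_2)}{p(\eta(z_1),x_2)}
\quad\text{in }\bC((z_1))((x_2)).
\end{equation}
For $n\ge-m$, the coefficient of $x_2^n$ on the right is a linear combination of the functions $x_1^{i-k-j}(x_1-1)^{-l}$ with $-m\le i\le m+k+l$ and $0\le j\le n+m$. These lie in $\cO_{2m+k+n}$, which does not depend on $v$. As $a$ was arbitrary, $Y_\cR(b,x_2)\la\in\cR_\ep(U)((x_2))$. Expanding the coefficients of \eqref{e-G2} at $x_1=0$, we get
\begin{equation}\label{e-G3}
\big((x_1-x_2)^kY_\cR(a,x_1)Y_\cR(b,x_2)\la\big)(v)=\frac{G(x_1,x_2)}{(x_1-1)^l(x_2-1)^l}.
\end{equation}
This lies in $(x_1x_2)^{-m}\bC[[x_1,x_2]]$ for every $v$, which proves \eqref{e-ax1}.

Finally, substitute $z_1=z_2+z$ in \eqref{e-G}. We have $\eta(z_2+z)=\phi_\ep(x_2,z)$, so associativity in $U$ gives
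\[
G(\phi_\ep(x_2,z),x_2)=p(\phi_\ep(x_2,z),x_2)\,\la(Y(Y(a,z)b,z_2)v).
\]
This is an identity in $\cO((z))$. Expand its coefficients at $x_2=0$ and divide by the unit $(\phi_\ep(x_2,z)-1)^l(x_2-1)^l$ of $\bC((x_2))[[z]]$. In view of \eqref{e-G3}, the result is \eqref{e-ax2}.
\end{proof}

\begin{rem}
A nonzero vertex algebra may have no nonzero $\phi_1$-coordinated module. Indeed, \eqref{e-ax2} with $\ep=1$ and $b=\one$ gives $Y_W(Da,x)=x\pa_xY_W(a,x)$. For the commutative vertex algebra $\bC[y]$ with $D=d/dy$, this would mean $x\pa_xY_W(y,x)=1_W$.
\end{rem}

\section{Elliptic functionals and existence of $\phi_\ep$-coordinated modules}

Throughout this section $V$ is a vertex algebra of CFT type satisfying \eqref{F}. We show that $\cR_\ep(V)\ne0$, and we construct a first order deformation of $\chi$.

Let $R=\bC[\al,g_2,g_3]$ be a polynomial ring, graded by $\deg\al=1$, $\deg g_2=4$ and $\deg g_3=6$. For $a\in V$, set
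\[
Y_\al(a,z)=Y\Big(e^{\al zH}a,\frac{e^{\al z}-1}{\al}\Big)=\sum_{j\in\bZ}a[j]z^{-j-1}.
\]
At $\al=0$ this is $Y(a,z)$, and at $\al=1$ it is Zhu's operator $Y[a,z]=Y(e^{zH}a,e^z-1)$. For homogeneous $a$ we have
\begin{equation}\label{e-tri}
a[j]b\in a_jb+\sum_{i>j}\bC\,\al^{i-j}a_ib\subset R\otimes V.
\end{equation}

Let $\wp(z)=z^{-2}+\frac{g_2}{20}z^2+\frac{g_3}{28}z^4+\cdots\in\bC[g_2,g_3]((z))$ be the Weierstrass series, and set
\[
\wp_j(z)=\frac{1}{j!}(-\pa_z)^{j-1}\wp(z)\in z^{-j-1}+R[[z]]\quad\text{for }j\ge1.
\]
With $\deg z=-1$, the series $\wp_j(z)$ is homogeneous of degree $j+1$. Let $E_4,E_6\in1+q\bZ[[q]]$ be the Eisenstein series of weights $4$ and $6$. We use two classical facts. First, $E_4$ and $E_6$ are algebraically independent over $\bC$ (see \cite{Za}). Second, the specialization
\begin{equation}\label{e-spec}
R\to\bC[[q]],\qquad \al\mapsto1,\quad g_2\mapsto E_4/12,\quad g_3\mapsto-E_6/216
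\end{equation}
takes $\wp(z)$ to
\begin{equation}\label{e-wp}
\wp(z;q)=\frac1{12}+\frac{e^z}{(e^z-1)^2}+\sum_{n\ge1}\frac{nq^n}{1-q^n}(e^{nz}-2+e^{-nz}).
\end{equation}
Write $\wp_j(z;q)$ for the image of $\wp_j(z)$. Since $x\pa_x$ preserves $\cO_n$, we see that
\begin{equation}\label{e-pole}
\text{the coefficient of $q^n$ in $\wp_j(z;q)$ has the form $f(e^z)$ with $f\in\cO_n$.}
\end{equation}

\begin{defi}
Let $B$ be the quotient of $R\otimes V$ by the $R$-submodule generated by the coefficients of $z^n$, $n\ne0$, in the series
\begin{equation}\label{e-rel}
Y_\al(a,z)b-\sum_{j\ge1}\wp_j(z)\,a[j]b\qquad(a,b\in V).
\end{equation}
An \emph{elliptic functional} with values in a commutative $R$-algebra $S$ is an $R$-linear map $F:B\to S$. Equivalently, it is a linear map $F:V\to S$ whose $R$-linear extension satisfies
\begin{equation}\label{e-ell}
F(Y_\al(a,z)b)-\sum_{j\ge1}\wp_j(z)F(a[j]b)\in S\quad\text{for all }a,b\in V.
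\end{equation}
\end{defi}

By Lemma A in the Appendix, the linear map $Z:V\to\bC[[q]]$ given by
\[
Z(a)=\sum_{n\ge0}q^n\tr_{V_n}a_{\wt a-1}
\]
is an elliptic functional for the specialization \eqref{e-spec}. Since $V_0=\bC\one$, the constant term of $Z(a)$ is $\chi(a)$.

\begin{lem}\label{l-B}
The $R$-module $B$ is finitely generated and has zero annihilator.
\end{lem}

\begin{proof}
Let $B'$ be the submodule generated by the image of a graded complement of $C(V)$ in $V$. It is finitely generated by \eqref{F}. Let $a,b$ be homogeneous. By \eqref{e-tri}, the coefficients of $z^{-1}$ and $z$ in \eqref{e-rel} are $a_0b$ and $a_{-2}b$, respectively, plus $R$-linear combinations of vectors of smaller weight. Induction on $n$ now shows that $B'$ contains the image of $V_n$. Thus $B'=B$.

The series \eqref{e-rel} is homogeneous of degree $\wt a+\wt b$ for the total grading. Hence $B$ is graded and its annihilator is a homogeneous ideal. Let $f$ be a homogeneous element of this ideal. Applying $Z$ to $f\one$ gives $f(1,E_4/12,-E_6/216)Z(\one)=0$. As $Z(\one)\ne0$, algebraic independence gives $f(1,g_2,g_3)=0$, and then $f=0$ by homogeneity.
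\end{proof}

This already yields our first theorem.

\begin{theo}\label{t-exist}
Let $V$ be a vertex algebra of CFT type satisfying \eqref{F}. For every integer $\ep$, the $\phi_\ep$-coordinated module $\cR_\ep(V)$ is nonzero. It is faithful if $V$ is simple.
\end{theo}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $R$ at the point $\al=1-\ep$, $g_2=1/12$, $g_3=-1/216$. By Lemma \ref{l-B} and Nakayama's lemma, $B/\mathfrak mB\ne0$. So there is a nonzero elliptic functional $\la$ with values in $R/\mathfrak m=\bC$. At this point $\wp_j(z)$ becomes $\wp_j(z;0)$. By \eqref{e-pole} and \eqref{e-ell}, $\la(Y_\al(a,z)v)=f_{a,v}(e^z)$ with $f_{a,v}\in\cO_0$.

Put $y=(e^{\al z}-1)/\al$ with $\al=1-\ep$, where $y=z$ if $\ep=1$. By \eqref{e-phi}, $e^z=\phi_\ep(1,y)$. Therefore
\[
\la(Y(a,y)v)=x^{-\al\wt a}f_{a,v}(x)\quad\text{with }x=\phi_\ep(1,y).
\]
The right side lies in $\cO_{|\al|\wt a}$ for all $v$, so $\la\in\cR_\ep(V)$. By \eqref{e-ax2}, the kernel of $Y_\cR$ is an ideal of $V$. It does not contain $\one$, which gives the last assertion.
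\end{proof}

The next proposition is the key step toward the conformal vector. In it, functions of $x$ are expanded in powers of $x-1$.

\begin{pro}\label{p-xi}
There exist $\xi\in V^*$ and $m\in\bN$ such that $\xi\circ(D+H)=0$ and
\begin{equation}\label{e-xi}
\xi(Y(a,x-1)v)-\log x\cdot(x\pa_x+\wt a)\,\chi(Y(a,x-1)v)\in x^{-\wt a}\cO_m
\end{equation}
for all homogeneous $a\in V$ and all $v\in V$.
\end{pro}

\begin{proof}
Let $\Lambda=\bC[t]/(t^2)$ and $s=1+t$. Make $\Lambda((q))$ an $R$-algebra by
\[
\al\mapsto1,\qquad g_2\mapsto s^4E_4/12,\qquad g_3\mapsto-s^6E_6/216.
\]
Modulo $t$ this is \eqref{e-spec}. By homogeneity, $\wp_j(z)$ is sent to $s^{j+1}\wp_j(sz;q)$.

By algebraic independence, the image of a nonzero element of $\bC[g_2,g_3]$ is nonzero modulo $t$, so it is invertible in $\Lambda((q))$. Hence $\Lambda((q))$ and $\bC((q))$ are vector spaces over the field $K=\bC(g_2,g_3)$, and reduction modulo $t$ is a $K$-linear surjection between them. Choose a $K$-linear section $\sigma:\bC((q))\to\Lambda((q))$. It is $R$-linear, because $\al$ acts as $1$ on both sides. Thus
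\[
F=\sigma\circ Z:B\to\Lambda((q))
\]
is an elliptic functional which reduces to $Z$ modulo $t$. Since $B$ is finitely generated and $R$ maps into $\Lambda[[q]]$, there is $m\in\bN$ with $F(V)\subset q^{-m}\Lambda[[q]]$.

The coefficient of $q^0$ in $F$ has the form $\chi+t\xi$ with $\xi\in V^*$. Take the coefficient of $q^0$ in \eqref{e-ell}. Only the coefficients of $q^0,\dots,q^m$ in $\wp_j(sz;q)$ contribute. So by \eqref{e-pole}, for all $a,v\in V$ there are $f_0,f_1\in\cO_m$ with
\[
(\chi+t\xi)(Y[a,z]v)=f_0(e^{sz})+tf_1(e^{sz})=f_0(e^z)+t\big(z\pa_zf_0(e^z)+f_1(e^z)\big).
\]
It follows that
\[
\xi(Y[a,z]v)-z\pa_z\,\chi(Y[a,z]v)=f_1(e^z).
\]
Put $z=\log x$, so that $Y[a,z]=x^{\wt a}Y(a,x-1)$ and $z\pa_z=\log x\cdot x\pa_x$. Dividing by $x^{\wt a}$ gives \eqref{e-xi}.

Lastly, $a[j]\one=0$ for $j\ge0$, so \eqref{e-ell} shows that $F(Y[a,z]\one)$ does not depend on $z$. The coefficient of $z$ in $Y[a,z]\one$ is $(D+H)a$. Hence $F\circ(D+H)=0$, and the same holds for $\xi$.
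\end{proof}

\section{Conformal vectors for rational vertex algebras}

In this section we solve \eqref{e-omega}, first in the regular representation and then, for rational $V$, in $V$ itself.

Let $V$ be of CFT type and set $\cR=\cR_0(V)$. By Proposition \ref{p-reg} this is a $V$-module. Here $\eta(z)=1+z$, so $(Y_\cR(a,x)\la)(v)$ is the expansion at $0$ of the rational function $\la(Y(a,x-1)v)$. Define operators on $V^*$ by
\[
\hD\la=-\la\circ D,\qquad \hH\la=-\la\circ(D+H).
\]
From $[H,D]=D$ we get $[\hH,\hD]=\hD$.

\begin{lem}\label{l-cov}
The operators $\hD$ and $\hH$ preserve $\cR$, and on $\cR$ we have
\begin{equation}\label{e-cov}
[\hD,Y_\cR(a,x)]=\pa_xY_\cR(a,x),\qquad[\hH,Y_\cR(a,x)]=(x\pa_x+\wt a)Y_\cR(a,x).
\end{equation}
Furthermore, $\chi$ is a vacuum-like vector of $\cR$, and the homomorphism $\iota:V\to\cR$, $a\mapsto a_{-1}\chi$, satisfies $\iota D=\hD\iota$ and $\iota H=\hH\iota$. If $V$ is simple, then $\iota$ is injective.
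\end{lem}

\begin{proof}
By \eqref{e-DH}, for any $\la\in V^*$ we have
\begin{align}
(\hD\la)(Y(a,x-1)v)&=-\pa_x\la(Y(a,x-1)v)-\la(Y(a,x-1)Dv),\label{e-hD}\\
(\hH\la)(Y(a,x-1)v)&=-(x\pa_x+\wt a)\la(Y(a,x-1)v)\nonumber\\
&\qquad-\la(Y(a,x-1)(D+H)v).\nonumber
\end{align}
Since $\pa_x\cO_m\subset\cO_{m+1}$ and $x\pa_x\cO_m\subset\cO_m$, both operators preserve $\cR$. Expanding at $x=0$ gives \eqref{e-cov}.

For homogeneous $a$ and $v$, the series $\chi(Y(a,x-1)v)$ is a multiple of $(x-1)^{-\wt a-\wt v}$, which lies in $\cO_0$. So $\chi$ belongs to $\cR$ and is vacuum-like. As $\hD\chi=\hH\chi=0$, \eqref{e-cov} gives $\hD\iota(a)=a_{-2}\chi=\iota(Da)$ and $\hH\iota(a)=\iota(Ha)$. The kernel of $\iota$ is a $D$-stable submodule, hence an ideal, and it does not contain $\one$.
\end{proof}

If $w$ lies in $V$, then $Y(w,x)a=e^{xD}Y(a,-x)w$ by skew symmetry. The right side still makes sense when $w$ lies in a module with a translation operator. The following theorem says that, in this sense, \eqref{e-omega} can always be solved in a module containing $V$.

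\begin{theo}\label{t-weak}
Let $V$ be a simple vertex algebra of CFT type satisfying \eqref{F}. There exist an admissible module $E$ containing $V$ as a graded submodule, an extension of $D$ to an operator of degree one on $E$, and a vector $\widetilde\om\in E_2$ with the following properties:
\begin{itemize}
\item[(1)] $[D,Y_E(a,x)]=\pa_xY_E(a,x)$ for $a\in V$, and $\one\notin DE$.
\item[(2)] For every $a\in V$, the coefficients of $x^{-1}$ and $x^{-2}$ in $e^{xD}Y_E(a,-x)\widetilde\om$ are $Da$ and $Ha$, respectively.
\end{itemize}
\end{theo}

\begin{proof}
Take $\xi$ and $m$ from Proposition \ref{p-xi}, and set $\tau=\hD^2\xi\in V^*$. Since $\hH\xi=0$, we have $\hH\tau=2\tau$. We first show that $\tau\in\cR$.

Fix a homogeneous $a\in V$ and write $h_v(x)=\chi(Y(a,x-1)v)\in\cO_0$. By \eqref{e-xi},
\begin{equation}\label{e-xi2}
\xi(Y(a,x-1)v)=r_v(x)+(x\log x)\,\pa_xh_v(x)+(\wt a)(\log x)\,h_v(x),
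\end{equation}
where $r_v\in x^{-\wt a}\cO_m$ depends linearly on $v$. For a family $f_v\in\bC((x-1))$ depending linearly on $v$, set $(\nabla f)_v=\pa_xf_v+f_{Dv}$. By \eqref{e-hD}, $\tau(Y(a,x-1)v)$ is obtained by applying $\nabla^2$ to \eqref{e-xi2}. Also by \eqref{e-hD}, $\hD\chi=0$ gives $\nabla h=0$, and hence $\nabla\pa_xh=0$. We have $\nabla(gf)=g'f+g\nabla f$ for any $g\in\bC((x-1))$. Since $(x\log x)''=x^{-1}$ and $(\log x)''=-x^{-2}$, the logarithms disappear:
\begin{equation}\label{e-tau}
\tau(Y(a,x-1)v)=(\nabla^2r)_v(x)+\big(x^{-1}\pa_x-(\wt a)x^{-2}\big)h_v(x).
\end{equation}
The right side lies in $\cO_{\wt a+m+2}$. Therefore $\tau\in\cR$, and
\begin{equation}\label{e-bound}
Y_\cR(a,x)\tau\in x^{-\wt a-m-2}\cR[[x]].
\end{equation}

Let $N$ be the submodule generated by $\tau$. It is spanned by the vectors $a_j\tau$. By \eqref{e-cov}, such a vector has $\hH$-eigenvalue $\wt a-j+1$, and by \eqref{e-bound} it vanishes unless this integer is at least $-m$. Set
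\[
E=\iota(V)+\sum_{n\ge0}\hD^nN\subset\cR.
\]
By \eqref{e-cov}, $E$ is a $\hD$-stable submodule. It is admissible for the grading by the eigenvalues of $\hH$, and $\hD$ has degree one. By Lemma \ref{l-cov} we may identify $V$ with $\iota(V)$, and $\hD$ extends $D$. Every functional in $\hD E$ vanishes at $\one$, whereas $\iota(\one)=\chi$ does not. This proves (1).

Define $\Phi(x)\in V^*((x))$ by letting $\Phi(x)(v)$ be the expansion of $r_v(x)$ at $0$. The expansion of $h_v(x)$ at $0$ is the value at $v$ of $Y_\cR(a,x)\chi=e^{x\hD}\iota(a)$. Thus \eqref{e-tau} gives
\[
Y_\cR(a,x)\tau=(\pa_x-\hD)^2\Phi(x)+\big(x^{-1}\pa_x-(\wt a)x^{-2}\big)e^{x\hD}\iota(a).
\]
Applying $e^{-x\hD}$, we get
\[
e^{-x\hD}Y_\cR(a,x)\tau=\pa_x^2\big(e^{-x\hD}\Phi(x)\big)+x^{-1}\iota(Da)-x^{-2}\iota(Ha).
\]
The second derivative of a Laurent series has no terms in $x^{-1}$ or $x^{-2}$. Replacing $x$ by $-x$, we see that $\widetilde\om=-\tau$ satisfies (2).
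\end{proof}

For rational $V$ the inclusion $V\subset E$ splits. We need a splitting which commutes with $D$, and this is the purpose of the condition $\one\notin DE$.

\begin{lem}\label{l-split}
Let $V$ be a rational vertex algebra of CFT type. Let $E$ be an admissible module containing $V$ as a graded submodule, with a degree one extension of $D$ satisfying (1) of Theorem \ref{t-weak}. Then there is a degree-preserving module homomorphism $\pi:E\to V$ with $\pi|_V=1_V$ and $\pi D=D\pi$.
\end{lem}

\begin{proof}
Decompose $E$ into irreducible admissible modules. Let $E'$ be the sum of the summands which are isomorphic to $V$ up to a shift of the grading, and let $E''$ be the sum of the others. There is no nonzero homogeneous homomorphism from $E''$ to $E'$, or from $V$ to $E''$. For $w\in E''$ we have
\[
Da_jw=a_jDw-ja_{j-1}w\equiv a_jDw\pmod{E''}.
\]
So $D$ induces a homogeneous homomorphism $E''\to E/E''\cong E'$. It must vanish, that is, $DE''\subset E''$.

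Let $\Omega$ be the space of vacuum-like vectors in $E$. It is graded, and it is $D$-stable because $[D,a_j]=-ja_{j-1}$. There are no nonzero vacuum-like vectors in $E''$. By Lemma \ref{l-simple}, the copies of $\one$ in the summands of $E'$ therefore form a basis of $\Omega$. Hence $V\otimes\Omega\to E'$, $a\otimes w\mapsto a_{-1}w$, is an isomorphism of modules.

Since $\one\notin DE$, there is a functional $\mu$ on $E$ with $\mu(\one)=1$ which vanishes on $DE$ and on $E_n$ for $n\ne0$. Define $\pi$ by
\[
\pi(E'')=0,\qquad \pi(a_{-1}w)=\mu(w)a\quad\text{for }a\in V,\ w\in\Omega.
\]
This is a degree-preserving homomorphism and is the identity on $V$. Finally,
\[
\pi D(a_{-1}w)=\pi\big((Da)_{-1}w+a_{-1}Dw\big)=\mu(w)Da=D\pi(a_{-1}w),
\]
and both $\pi D$ and $D\pi$ vanish on $E''$.
\end{proof}

The next lemma will give uniqueness. Its proof uses an infinitesimal form of Li's $\Delta$-operator \cite{L1}, for a vector of weight two.

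\begin{lem}\label{l-unique}
Let $W$ be a vertex algebra of CFT type and let $V$ be a graded vertex subalgebra which is rational. If $u\in W_2$ satisfies $u_0V=u_1V=0$, then $u_jV=0$ for all $j\ge0$.
\end{lem}

\begin{proof}
Set
\[
A(x)=\sum_{j\ge2}\frac{(-1)^j}{j(j-1)}x^{1-j}u_j:\ V\to W[x^{-1}].
\]
The coefficient of $u_j$ is $\frac1{j!}\pa_x^{j-2}(x^{-1})$. For $a\in V$, the hypothesis gives
$[u_j,Y(a,z)]=\sum_{i\ge2}\binom jiz^{j-i}Y(u_ia,z)$. By Taylor's formula,
\[
A(x)Y(a,z)b=Y(A(x+z)a,z)b+Y(a,z)A(x)b\quad\text{for }a,b\in V.
\]
Define vertex operators on $V\oplus W$ by
\[
\widetilde Y(a,x)(v,w)=\big(Y(a,x)v,\ Y(a,x)w+Y(A(x)a,x)v\big).
\]
The off-diagonal entry of $\widetilde Y(a,x_1)\widetilde Y(b,x_2)$ is
\[
Y(A(x_1)a,x_1)Y(b,x_2)+Y(a,x_1)Y(A(x_2)b,x_2).
\]
For large $k$, its product with $(x_1-x_2)^k$ lies in $\Hom(V,W((x_1,x_2)))$ and becomes $z^kY(A(x_2)Y(a,z)b,x_2)$ at $x_1=x_2+z$. Also $A(x)\one=0$. Thus $V\oplus W$ is a $V$-module, by Definition \ref{d-phi} with $\ep=0$. Since $\wt u_ja=\wt a+1-j$, it is admissible with graded pieces $V_n\oplus W_n$.

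By rationality the projection onto $V$ has a graded section. So $(\one,w)$ is vacuum-like for some $w\in W_0=\bC\one$. This means that $Y(A(x)a,x)\one=e^{xD}A(x)a$ lies in $W[[x]]$, and hence so does $A(x)a$. As $A(x)a$ involves only negative powers of $x$, it is zero.
\end{proof}

We can now prove the main theorem.

\begin{theo}\label{t-main}
Let $V$ be a rational vertex algebra of CFT type which is $C_2$-cofinite, or more generally satisfies \eqref{F}. Then there is a unique $\om\in V_2$ with $\om_0=D$ and $\om_1=H$. The operators $L(n)=\om_{n+1}$ satisfy the Virasoro relations, so that $(V,Y,\one,\om)$ is a vertex operator algebra with the given grading.
\end{theo}

\begin{proof}
By Lemma \ref{l-simple}, $V$ is simple. Take $E$ and $\widetilde\om$ from Theorem \ref{t-weak} and $\pi$ from Lemma \ref{l-split}, and set $\om=\pi(\widetilde\om)\in V_2$. By skew symmetry,
\[
Y(\om,x)a=e^{xD}Y(a,-x)\om=\pi\big(e^{xD}Y_E(a,-x)\widetilde\om\big)\quad\text{for }a\in V.
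\]
Comparing the coefficients of $x^{-1}$ and $x^{-2}$ gives $\om_0=D$ and $\om_1=H$.

In particular $\om_0\om=D\om$ and $\om_1\om=2\om$. Since $V$ is of CFT type, $\om_3\om=\frac c2\one$ for some $c\in\bC$, and $\om_j\om=0$ for $j\ge4$. Skew symmetry gives $\om_2\om=-\om_2\om+D\om_3\om$, so $\om_2\om=0$. The commutator formula now reads
\[
[L(m),L(n)]=(m-n)L(m+n)+\frac{m^3-m}{12}\delta_{m+n,0}\,c.
\]

Let $\om'\in V_2$ be another solution of \eqref{e-omega}, and set $u=\om-\om'$. Lemma \ref{l-unique} with $W=V$ gives $u_j\om=0$ for all $j\ge0$. By skew symmetry $2u=\om_1u=0$.
\end{proof}

\section{Subalgebras, Novikov algebras and a nonrational example}

The coset construction of \cite[Section 5]{FZ} starts from a subalgebra with a conformal vector of its own, which is assumed to be annihilated by the operator $L(1)$ of the ambient algebra. For rational $C_2$-cofinite subalgebras, both assumptions hold automatically.

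\begin{cor}\label{c-coset}
Let $W$ be a vertex operator algebra of CFT type with conformal vector $\om^W$ and Virasoro operators $L^W(n)$. Let $V$ be a graded vertex subalgebra which is rational and $C_2$-cofinite, and let $\om$ be the conformal vector given by Theorem \ref{t-main}. Then $\om^W-\om$ lies in the commutant of $V$. In particular, $V$ is stable under $L^W(n)$ for all $n\ge-1$, and $L^W(1)\om=0$.
\end{cor}

\begin{proof}
The vector $u=\om^W-\om$ satisfies $u_0V=u_1V=0$. By Lemma \ref{l-unique}, $u_jV=0$ for all $j\ge0$. Thus $u$ lies in the commutant, and $L^W(n)=\om_{n+1}$ on $V$ for $n\ge-1$.
\end{proof}

Next, let $\A$ be a finite-dimensional Novikov algebra with a symmetric bilinear form satisfying $\langle ab,c\rangle=\langle a,bc\rangle=\langle ba,c\rangle$. For $\ell\in\bC$, let $V_{\widetilde L(\A)}(\ell,0)$ be the vertex algebra of \cite{Pr} and \cite[Section 4]{BLP}. It is of CFT type and is strongly generated by its weight two subspace $\A$. In general it has no conformal vector.

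\begin{cor}
Every nonzero graded quotient of $V_{\widetilde L(\A)}(\ell,0)$ which is rational and satisfies \eqref{F} is a finite tensor product of Virasoro minimal models.
\end{cor}

\begin{proof}
By Theorem \ref{t-main}, the quotient is a rational vertex operator algebra, and it is strongly generated by its weight two subspace. Sun and Yang \cite[Corollary 1.2]{SY} proved that every nonzero vertex operator algebra with these two properties is such a tensor product, the empty product being $\bC\one$.
\end{proof}

We end by showing that rationality cannot be omitted from Theorem \ref{t-main}, even if one allows the grading to be changed.

\begin{exa}\label{x-triplet}
Let $p\ge3$, and let $\mathcal W(p)\subset V_{\bZ\beta}$, $\langle\beta,\beta\rangle=2p$, be the triplet vertex operator algebra, with conformal vector $\nu$ and Virasoro operators $L(n)$. We use the following facts from \cite[Sections 1--3]{AM}. The algebra $\mathcal W(p)$ is $C_2$-cofinite and is irreducible over itself. It is graded by the charge operator $J=\beta(0)/2p$. The screening operator $Q=e^\beta_0$ is a derivation which kills $\nu$ and raises the charge by one. As a Virasoro module, $\mathcal W(p)$ is generated by the singular vectors $Q^je^{-n\beta}$ with $n\ge0$ and $0\le j\le2n$. These have $L(0)$-weight $n^2p+n(p-1)$ and charge $j-n$.

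The operator $Q$ is nilpotent on each $L(0)$-eigenspace. Let $V$ be the space $\mathcal W(p)$ with the new vertex operators
\[
Y'(a,x)=Y(e^{xQ}a,x)=\sum_{n\in\bZ}a'_nx^{-n-1},\qquad a'_n=\sum_{i\ge0}\frac1{i!}(Q^ia)_{n+i}.
\]
These fields are mutually local. With $D=L(-1)+Q$ they satisfy $Y'(a,x)\one=e^{xD}a$ and $[D,Y'(a,x)]=\pa_xY'(a,x)$. So $V$ is a vertex algebra with translation operator $D$. It is $\bZ$-graded by $H=L(0)+J$, because $Q$ has degree one for $H$. For $n\ge1$, the vector $Q^je^{-n\beta}$ has $H$-weight at least $n^2p+n(p-2)\ge4$. Hence $V$ is of CFT type and $V_2=\bC\nu$.

The modes of $Y'$ and of $Y$ span the same space of operators, so $V$ is simple. The vector $a'_{-2}b$ differs from $a_{-2}b$ by terms of smaller $L(0)$-weight, so induction on that weight shows that $V$ is $C_2$-cofinite.

Suppose that $u'_0=D$ for some $u\in V$. Since $D$ has degree one for $H$, we may replace $u$ by its component in $V_2=\bC\nu$. As $\nu'_0=L(-1)$, the operator $L(-1)+Q$ is then a multiple of $L(-1)$. This is impossible, because $Q$ is nonzero and preserves $L(0)$-weights. Thus $V$ is simple, $C_2$-cofinite and of CFT type, but has no conformal vector for any grading.
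\end{exa}

\section*{Appendix}

The following identity is Zhu's \cite[Section 4.3]{Zhu}. We include a proof to make clear that no conformal vector is involved.

\begin{lemA}
Let $V$ be a vertex algebra of CFT type and let $a,b\in V$. Then, with $\al=1$,
\[
Z(Y[a,z]b)-\sum_{j\ge1}\wp_j(z;q)\,Z(a[j]b)\in\bC[[q]].
\]
\end{lemA}

\begin{proof}
We may assume that $a$ and $b$ are homogeneous. Set
$X(v,x)=Y(x^Hv,x)=\sum_{n\in\bZ}v(n)x^{-n}$ for $v\in V$, so that $v(n)V_i\subset V_{i-n}$. Take \eqref{e-ax2} for the adjoint module with $\ep=0$, and replace $z$ by $x_2(e^z-1)$. Using $x^HY(a,y)x^{-H}=Y(x^Ha,xy)$, we obtain for large $k$ the $\phi_1$-coordinated associativity
\begin{equation}\label{e-A1}
\big((x_1-x_2)^kX(a,x_1)X(b,x_2)\big)\big|_{x_1=x_2e^z}=x_2^k(e^z-1)^kX(Y[a,z]b,x_2).\tag{A.1}
\end{equation}
The commutator formula gives $[a(n),b(-n)]=v(0)$, where
\[
v=\Res_y(1+y)^{\wt a-1+n}Y(a,y)b=\Res_ze^{nz}Y[a,z]b=\sum_{j\ge0}\frac{n^j}{j!}a[j]b.
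\]

For an operator $M$ of degree zero, set $T(M)=\sum_{i\ge0}q^i\tr_{V_i}M$, and let $T$ vanish on operators of nonzero degree. Then $Z(v)=T(v(0))$ for all $v$. The case $n=0$ of the commutator formula gives $Z(a[0]b)=0$. Hence
\[
T([a(n),b(-n)])=n\,\rho(n),\quad\text{where }\rho(y)=\sum_{j\ge1}\frac{y^{j-1}}{j!}Z(a[j]b).
\]
Set $t_n=T(a(n)b(-n))$. Cyclicity of the trace gives $T(b(-n)a(n))=q^nt_n$, so that $t_n=n\rho(n)/(1-q^n)$ for $n\ne0$. With $x=x_1/x_2$, it follows that
\begin{align*}
T(X(a,x_1)X(b,x_2))&=\sum_{n\in\bZ}t_nx^{-n}\\
&=t_0+\rho(-x\pa_x)\Big(\sum_{n\ge1}nx^{-n}+\sum_{n\ge1}\frac{nq^n}{1-q^n}(x^n+x^{-n})\Big).
\end{align*}
The series $\sum_{n\ge1}nx^{-n}$ is the expansion of $x/(x-1)^2$ at infinity. After multiplication by $(x-1)^k$ with $k$ large, the coefficient of each power of $q$ is a Laurent polynomial in $x$, and we may put $x=e^z$. Now apply \eqref{e-A1} and cancel $(e^z-1)^k$. By \eqref{e-wp}, $Z(Y[a,z]b)$ differs from $\rho(-\pa_z)\wp(z;q)$ by an element of $\bC[[q]]$. This is the assertion.
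\end{proof}

\end{document}
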